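\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\dbar}{\overline{\partial}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof that order of contact bounds the H\"older gain of the $\dbar$ equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Y.~H.~You proved that if a smooth holomorphic curve has contact of order $\eta$ with the boundary of a pseudoconvex domain in $\mathbb{C}^3$, then a H\"older estimate for $\dbar$ with bounded data has exponent at most $1/\eta$. We give a short proof, based on applying the H\"older estimate repeatedly. It works in every dimension and for singular curves.
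\end{abstract}

\section{Introduction}\label{sec1}

Let $\Omega=\{R<0\}$ be a smoothly bounded pseudoconvex domain in $\mathbb{C}^n$, $n\ge2$, with defining function $R$. We are concerned with the boundary regularity of solutions of $\dbar u=\alpha$ when the $(0,1)$-form $\alpha$ is only known to be bounded. For $0<\epsilon<1$, the space $\Lambda^\epsilon(E)$ has the norm
$$\|u\|_{\Lambda^\epsilon(E)}=\sup_E|u|+\sup_{z,w\in E,\ z\ne w}\frac{|u(z)-u(w)|}{|z-w|^\epsilon}.$$
On strongly pseudoconvex domains there are solutions in $\Lambda^\epsilon$ for every $\epsilon<\frac12$ (Kerzman \cite{Ke}), and in fact for $\epsilon=\frac12$ (Henkin and Romanov \cite{HR}). An example of Stein, given in \cite{Ke}, rules out larger exponents. H\"older estimates also hold on domains of finite type in $\mathbb{C}^2$ (Fefferman and Kohn \cite{FK}).

The exponent is limited by the contact of complex varieties with $b\Omega$. Write $\nu$ for the order of vanishing at $0$. The D'Angelo type $T_\Omega(w_0)$ of $w_0\in b\Omega$ is the supremum of $\nu(R\circ\gamma)/\nu(\gamma-w_0)$ over nonconstant holomorphic curves with $\gamma(0)=w_0$ \cite{DA}. Allowing only curves with $\gamma'(0)\neq0$ gives the regular type $T^{reg}_\Omega(w_0)$. The Bloom--Graham type $T_{BG}(w_0)$ measures contact with smooth complex hypersurfaces, and $T_{BG}(w_0)\le T^{reg}_\Omega(w_0)\le T_\Omega(w_0)$.

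Catlin \cite{C1} showed that a subelliptic estimate of order $\epsilon$ forces $\epsilon\le1/T_\Omega(w_0)$. For H\"older estimates, Krantz \cite{Kr} obtained $\epsilon\le 1/T_{BG}(w_0)$, and McNeal \cite{Mc} obtained $\epsilon\le1/T_\Omega(w_0)$ when there is a holomorphic support function at $w_0$. Without a support function, You \cite{Y} proved $\epsilon\le1/T^{reg}_\Omega(w_0)$ in $\mathbb{C}^3$. Cho and You \cite{CY} proved the same bound in $\mathbb{C}^n$ when the Levi form has one degenerate eigenvalue.

The main task in \cite{Y} is to produce uniformly bounded holomorphic functions with a large normal derivative. This takes adapted coordinates, a Newton polygon analysis of $R$, and a uniform version of Catlin's construction \cite{C2} on two-dimensional slices. Peak functions are another source of bounded functions. Edigarian \cite{E} has recently constructed them, by a long argument, at points of finite type in $\mathbb{C}^3$, and has shown that they need not exist at such points when $n\ge4$.

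We show that uniformly bounded functions are not needed. You's theorem \cite[Theorem 1.1]{Y} is the case of the following result in which $n=3$ and $V$ is smooth.

\begin{thm}\label{main}
Let $\Omega=\{R<0\}\subset\mathbb{C}^n$ be as above, let $w_0\in b\Omega$, and let $\eta>0$ and $0<\epsilon<1$. Let $V$ be a one-dimensional analytic variety through $w_0$, possibly singular, on which
\begin{equation}\label{contact}
R(w)=\mathcal{O}(|w-w_0|^\eta)\quad\text{as } w\to w_0 .
\end{equation}
Assume that there are a neighborhood $W$ of $w_0$ and a constant $C$ such that, for each $\dbar$-closed $\alpha\in L_\infty^{0,1}(\Omega)$, the equation $\dbar u=\alpha$ has a solution on $W\cap\Omega$ with
\begin{equation}\label{holder}
\|u\|_{\Lambda^\epsilon(W\cap\overline\Omega)}\le C\|\alpha\|_{L_\infty(\Omega)} .
\end{equation}
Then $\epsilon\le\frac1\eta$.
\end{thm}

\begin{cor}
If \eqref{holder} holds near $w_0$, then $\epsilon\le 1/T_\Omega(w_0)\le 1/T^{reg}_\Omega(w_0)$.
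\end{cor}

\begin{rem}\
\begin{enumerate}[i)]
\item Nothing is gained by letting $C$ depend on $\alpha$. The pairs $(\alpha,u)$, with $\alpha$ bounded and $\dbar$-closed and $u\in\Lambda^\epsilon(W\cap\overline\Omega)$ a solution, form a Banach space. If every such $\alpha$ occurs in a pair, the open mapping theorem gives a uniform $C$.

\item The restriction $\epsilon<1$ is harmless. An estimate of order $\epsilon\ge1$ would give one of order $\frac34$ near $w_0$. The theorem excludes this, since a complex tangent line satisfies \eqref{contact} with $\eta=2$.

\item The condition is only necessary. Du \cite{Du} has shown that for $n\ge3$ finite type does not guarantee even bounded solutions.
\end{enumerate}
\end{rem}

The proof rests on one observation. Cut off a holomorphic function $f$ and solve the resulting $\dbar$ equation. Wherever the cutoff is locally constant, the solution $u$ is holomorphic. By \eqref{holder}, a difference of two nearby translates of $u$ is then a \emph{small holomorphic function}, and it can take the place of $f$. In Section \ref{sec2} we repeat this $k$ times and gain the same factor each time. For large $k$ the gain beats any fixed polynomial loss, so a crude test function is enough. Section \ref{sec3} obtains one from H\"ormander's $L^2$ theorem, the only substantial result we quote. Section \ref{sec4} combines the two.

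Several ingredients are borrowed. Testing a solution by integrating over circles on parallel discs goes back to Stein's example, and the case $k=1$ of Proposition \ref{difference} is essentially the closing argument of \cite{Y}. Catlin's proof in the subelliptic case \cite{C1} (see also Khanh and Zampieri \cite{KZ}) tests an iterated local estimate on $L^2$ holomorphic functions and lets the order of a normal derivative tend to infinity. We follow that plan, and like Catlin we replace a singular curve by small discs lying in it. The step we have not found in the literature is the induction in Proposition \ref{difference}, which gets estimates of every order from \eqref{holder} alone.

\section{Higher differences along an analytic disc}\label{sec2}

After a translation and a unitary map, $w_0=0$ and the inner unit normal at $0$ is $e=(0,\dots,0,1)$. Multiply $R$ by a positive constant, and choose a ball $U\subset W$ centered at $0$, of radius less than $1$, so that $\partial R/\partial(\operatorname{Re}z_n)\le-1$ on $U$. Then
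\begin{equation}\label{inward}
R(z+se)\le R(z)-s\qquad\text{if } s\ge0 \text{ and } z,\ z+se\in U.
\end{equation}
In particular, within $U$, translation in the direction $e$ carries points of $\Omega$ into $\Omega$.

Let $B(p,\rho)$ be the open ball with center $p$ and radius $\rho$. For $\delta>0$ put $Df(z)=f(z+\delta e)-f(z)$, so that
$$D^kf(z)=\sum_{j=0}^k(-1)^{k-j}\binom kj f(z+j\delta e).$$

\begin{prop}\label{difference}
Assume \eqref{holder}. For each integer $k\ge0$ there is a constant $C_k$ with the following property. Let $0<\delta\le4^{-k}\rho$, and let $g:\{t\in\mathbb{C};\,|t|<3\rho\}\to\Omega$ be a holomorphic map such that
\begin{equation}\label{disc}
|g(s)-g(t)|\ge|s-t|\quad\text{and}\quad B(g(t),\rho)\subset U\qquad\text{for all } s,t.
\end{equation}
If $f$ is holomorphic and $|f|\le M$ on $\Omega\cap B(g(0),\rho)$, then
$$|D^kf(g(0))|\le C_k\Bigl(\frac{\delta^\epsilon}{\rho}\Bigr)^kM .$$
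\end{prop}

\begin{proof}
We use induction on $k$, starting with $C_0=1$. Let $k\ge1$ and $p=g(0)$. Since $k\delta\le\rho/4$, \eqref{inward} gives
\begin{equation}\label{points}
g(t)+j\delta e\in\Omega\cap B(g(t),\rho/2)\qquad\text{for } |t|<3\rho,\ 0\le j\le k.
\end{equation}

Choose $\chi\in C_c^\infty(B(p,\rho))$ with $\chi=1$ on $B(p,\rho/2)$ and with $|\dbar\chi|$ at most an absolute constant times $1/\rho$. Extended by zero, $\chi f$ is smooth on $\Omega$, and $\alpha=\dbar(\chi f)=f\,\dbar\chi$ is bounded and $\dbar$-closed. By \eqref{holder} there is a function $u$ such that $h=\chi f-u$ is holomorphic on $\Omega\cap U$ and
\begin{equation}\label{ubound}
\|u\|_{\Lambda^\epsilon(\Omega\cap U)}\le AM/\rho ,
\end{equation}
where $A$ depends only on the constant in \eqref{holder}.

If $|t|=2\rho$, then $|g(t)-p|\ge2\rho$, so $\chi=0$ on $B(g(t),\rho/2)$. Therefore
\begin{equation}\label{cases}
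u=\begin{cases} f-h&\text{on }\Omega\cap B(p,\rho/2),\\ -h&\text{on }\Omega\cap B(g(t),\rho/2),\quad |t|=2\rho .\end{cases}
\end{equation}
By \eqref{points}, the function $t\mapsto (D^kh)(g(t))$ is holomorphic for $|t|<3\rho$. In view of \eqref{cases}, its mean value property on the circle $|t|=2\rho$ reads
\begin{equation}\label{mean}
D^kf(p)=D^ku(p)-\frac1{2\pi}\int_0^{2\pi}D^ku\bigl(g(2\rho\exp(i\theta))\bigr)\,d\theta .
\end{equation}

Now fix $t$ with $t=0$ or $|t|=2\rho$. By \eqref{cases}, $u$ is holomorphic on $\Omega\cap B(g(t),\rho/2)$. Since $\delta\le\rho/4$, it follows from \eqref{inward} that $Du$ is holomorphic on $\Omega\cap B(g(t),\rho/4)$. By \eqref{ubound}, $|Du|\le AM\delta^\epsilon/\rho$ there. Apply the case $k-1$ to the function $Du$, with the same $\delta$, the radius $\rho/4$, and the disc $s\mapsto g(t+s)$, $|s|<3\rho/4$. This disc inherits \eqref{disc}, and $\delta\le4^{-(k-1)}(\rho/4)$. We get
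$$|D^ku(g(t))|=|D^{k-1}(Du)(g(t))|\le C_{k-1}\Bigl(\frac{4\delta^\epsilon}{\rho}\Bigr)^{k-1}\frac{AM\delta^\epsilon}{\rho}.$$
Inserting this in \eqref{mean} proves the proposition with $C_k=2\cdot4^{k-1}AC_{k-1}$.
\end{proof}

\section{The construction of a holomorphic function with a pole near the boundary}\label{sec3}

From now on, the constants implied by $\lesssim$ depend only on $\Omega$, $R$, $U$, $V$ and $\eta$. Pseudoconvexity enters only through the following form of \cite[Theorem 4.4.2]{H}.

\begin{thm}[H\"ormander]\label{hormander}
Let $\Omega\subset\mathbb{C}^n$ be a pseudoconvex domain and let $\varphi\not\equiv-\infty$ be plurisubharmonic on $\Omega$. If $\beta$ is a $\dbar$-closed $(0,1)$-form with $\int_\Omega|\beta|^2\exp(-\varphi)<\infty$, then there is $u\in L^2_{loc}(\Omega)$ with $\dbar u=\beta$ and
$$\int_\Omega\frac{|u|^2\exp(-\varphi)}{(1+|z|^2)^{2}}\le\int_\Omega|\beta|^2\exp(-\varphi).$$
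\end{thm}

We extend the function $1/t$ from a complex line, using the familiar logarithmic weight of H\"ormander and Bombieri \cite{B}. The lemma also follows from the Ohsawa--Takegoshi theorem \cite{OT}, with a better power of $d$. Any fixed power will do for us.

\begin{lem}\label{pole}
Let $q\in U$ and $d=\dist(q,\Omega)>0$. There is a holomorphic function $F$ on $\Omega$ such that $\|F\|_{L^2(\Omega)}\lesssim d^{-3}$ and $F(q+te)=1/t$ whenever $q+te\in\Omega$.
\end{lem}

\begin{proof}
Write $\zeta=z-q=(\zeta',\zeta_n)$. We have $d\le|q|<1$, and $d\le|\zeta|\lesssim1$ on $\Omega$. The function $v=\bar\zeta_n/|\zeta|^2$ is smooth on $\Omega$, satisfies $|v|\le1/d$, and equals $1/\zeta_n$ where $\zeta'=0$. Moreover,
$$\dbar v=\frac{1}{|\zeta|^4}\Bigl(|\zeta'|^2\,d\bar\zeta_n-\bar\zeta_n\sum_{j<n}\zeta_j\,d\bar\zeta_j\Bigr),\qquad\text{so}\qquad|\dbar v|\lesssim d^{-3}|\zeta'| .$$
Since $\Omega$ is bounded, Theorem \ref{hormander} with $\varphi=(2n-2)\log|\zeta'|$ gives $u$ with $\dbar u=\dbar v$ and
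$$\int_\Omega|u|^2\lesssim\int_\Omega\frac{|u|^2}{|\zeta'|^{2n-2}}\lesssim d^{-6}\int_\Omega\frac{1}{|\zeta'|^{2n-4}}\lesssim d^{-6}.$$
Thus $F=v-u$ is holomorphic and has the required norm. In particular $u$ is continuous. As $|\zeta'|^{-(2n-2)}$ is not integrable near $0\in\mathbb{C}^{n-1}$, the function $u$ vanishes on $\Omega\cap\{\zeta'=0\}$. Hence $F=1/\zeta_n$ on that set.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}

\begin{proof}
Since $\epsilon<1$, we may assume $\eta>1$. Fix an integer $k\ge1$, and let $\rho>0$ be small.

We first choose the disc. A branch of $V$ at $0$ has a parametrization $\psi$ with $|\psi(s)|\lesssim|s|^m$ and with one component equal to $s^m$. (If $V$ is smooth, then $m=1$ and $\psi$ writes $V$ as a graph over a coordinate axis.) Using the principal root, set
$$\gamma(t)=\psi\bigl((3\rho+t)^{1/m}\bigr),\qquad|t|<3\rho .$$
One component of $\gamma(t)$ is $3\rho+t$, so $|\gamma(s)-\gamma(t)|\ge|s-t|$. Also $|\gamma(t)|\lesssim\rho$. By \eqref{contact}, there is a constant $K>0$, independent of $\rho$, such that
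$$|R(\gamma(t))|<\delta:=K\rho^\eta\qquad\text{for }|t|<3\rho .$$
Because $\eta>1$, we have $\delta\le4^{-k}\rho$ for small $\rho$. All points used below are then within $\mathcal{O}(\rho)$ of $0$, and so lie in $U$. Put
$$g(t)=\gamma(t)+\delta e,\qquad q=\gamma(0)-2\delta e .$$
By \eqref{inward}, $R(g(t))<0$ and $R(q)>\delta$. Hence $g$ satisfies the hypotheses of Proposition \ref{difference}. Since $|R|\lesssim\dist(\cdot,b\Omega)$ near $0$, we also have $\dist(q,\Omega)\gtrsim\delta$.

Next we choose the function. Take $F$ from Lemma \ref{pole} and set
$$f(z)=\delta F(z+\delta e),\qquad z\in\Omega\cap B(g(0),\rho).$$
For these $z$, \eqref{inward} gives $R(z+\delta e)<-\delta$, so $\Omega$ contains a ball about $z+\delta e$ of radius $\gtrsim\delta$. The mean value inequality on that ball yields
$$|f(z)|\lesssim\delta\cdot\delta^{-n}\|F\|_{L^2(\Omega)}\lesssim\delta^{-n-2}.$$
On the other hand, $g(0)=q+3\delta e$, so $f(g(0)+j\delta e)=1/(j+4)$ for $0\le j\le k$. Therefore
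$$D^kf(g(0))=\sum_{j=0}^k(-1)^{k-j}\binom kj\frac1{j+4}=\int_0^1x^3(x-1)^k\,dx .$$

Since $\rho=(\delta/K)^{1/\eta}$, Proposition \ref{difference} now gives
$$0<\int_0^1x^3(1-x)^k\,dx\le C_k'\,\delta^{\,k(\epsilon-\frac1\eta)-n-2}$$
for all small $\delta$, with $C_k'$ independent of $\delta$. Letting $\delta\to0$, we see that the exponent cannot be positive. Thus
$$\epsilon\le\frac1\eta+\frac{n+2}{k}.$$
As $k$ is arbitrary, $\epsilon\le\frac1\eta$.
\end{proof}

\end{document}
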